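\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\GF}{GF}

\newcommand{\cF}{\mathcal F}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\sloppy

\title[The geometric Andr\'asfai-Erd\H os-S\'os Theorem]
{A short proof of the geometric Andr\'asfai-Erd\H os-S\'os Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Geelen proved that, for odd $k\ge 5$, a simple rank-$r$ binary matroid
with more than $k2^{r-k+1}$ elements is either affine or has an odd
circuit with fewer than $k$ elements. We prove this by a single double
count, with no cases and no induction: the translates of the ground set
by the even subsums of a shortest odd circuit $C$ cover each vector at
most $|C|$ times. We also deduce the theorem of Govaerts and Storme
and determine the matroids that attain Geelen's bound.
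\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of the following theorem of Geelen~[\ref{geelen}].
\begin{theorem}\label{main}
Let $k\ge 5$ be odd, let $r\ge k-1$, and let $M$ be a simple binary
matroid of rank $r$ in which every odd circuit has at least $k$
elements. If $|M|>\frac{k}{2^{k-1}}2^r$, then $M$ is affine; that is,
$M$ is isomorphic to a restriction of $\AG(r-1,2)$.
\end{theorem}
The proof is at the start of Section~\ref{proofs} and needs only
elementary linear algebra. Section~\ref{examples} treats the case of
equality. First we describe the context and the earlier work.

View $M$ as a set of non-zero vectors in $\GF(2)^r$. Its {\em critical
number} is the least codimension of a subspace that avoids this set.
The case $k=5$ of Theorem~\ref{main} goes back to the work of Davydov
and Tombak~[\ref{dt}] on caps. It is also the case $n=2$ of the next
result, due to Govaerts and Storme~[\ref{gs}].
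\begin{theorem}[Geometric Andr\'asfai-Erd\H os-S\'os Theorem]\label{gsthm}
Let $n\ge 2$ and $r\ge n+2$. A simple binary matroid of rank $r$ with
more than $\left(1-\frac{11}{2^{n+2}}\right)2^r$ elements either has a
$\PG(n-1,2)$-restriction or has critical number at most $n-1$.
\end{theorem}

Geelen's proof of Theorem~\ref{main} fixes a shortest odd circuit $C$
and has three cases, according to the rank. The first shows that $C$
is closed. The second bounds the extensions of $C$ whose rank is one
larger. It uses series classes to find four-element circuits, encodes
the new elements as pairs from $C$, and bounds the size of an
intersecting family of pairs. The third case is reduced to the other
two by contracting $C$. An intersecting family of pairs is a star or a
triangle, and both can arise here; for $k=5$ see Campbell, Geelen and
Nelson~[\ref{cgn}, Lemma~3.3].

From Geelen we take the shortest odd circuit, the exchange of part of it
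for two other elements, and the aim of bounding the number of elements
in each coset of its span. What changes is how that bound is proved.
We treat all cosets, and all elements of a coset, alike, so that one
identity replaces three separate appeals to the minimality of $C$. The
identity makes the elements of a coset into linearly independent
vectors in $\mathbb R^{|C|}$, and the bound is just the dimension. The
cases, the matroid operations and the intersecting families are then
not needed.

Our test for independence is the one in Bose's proof of Fisher's
inequality~[\ref{bose}]. The fact about set systems that it yields is
the diameter-two case of a theorem of Kleitman~[\ref{kleitman}], which
Huang, Klurman and Pohoata~[\ref{hkp}] proved algebraically in general.

The densities $k/2^{k-1}$ also occur in additive combinatorics. They
appear in the sumset bounds that Even-Zohar~[\ref{ez}] obtains by
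compressions and, as we recall it, in Lev's bound~[\ref{lev}] on the
size of generating sets of $\GF(2)^r$ with large diameter. A bound of
the latter kind gives Theorem~\ref{main} when applied to a translate
of the ground set. We have not been able to consult Lev's proof.

\section{Connections with graph theory}

Theorem~\ref{main} is modelled on the following result of Andr\'asfai,
Erd\H os and S\'os~[\ref{aes}].
\begin{theorem}\label{graphs}
Let $k\ge 5$ be odd, and let $G$ be a simple graph on $n$ vertices in
which every odd cycle has length at least $k$. If every vertex has
degree more than $\frac 2k n$, then $G$ is bipartite.
\end{theorem}

The usual proof is a double count. If a shortest odd cycle has length
$g\ge 5$, then the neighbourhoods of its $g$ vertices cover each vertex
of $G$ at most twice, so one of them has size at most $\frac 2g n$.

A set $E\subseteq \GF(2)^r$ of non-zero vectors defines a Cayley graph,
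in which the neighbourhood of $x$ is $E+x$. For this graph,
Theorem~\ref{graphs} gives only the density $2/k$. However, a shortest
odd cycle of a binary Cayley graph extends to a folded cube with
$2^{g-1}$ vertices; see Beaudou, Naserasr and Tardif~[\ref{bnt}]. Our
proof is the same double count, taken over the folded cube: its
$2^{g-1}$ neighbourhoods cover each vertex at most $g$ times. None of
the results in this section is used below.

\section{The proofs}\label{proofs}

Let $V=\GF(2)^r$ and let $E\subseteq V$. The circuits of $E$ are its
minimal non-empty subsets with sum zero. An {\em odd relation} in $E$
is a list of an odd number of elements of $E$, with repetition allowed,
whose sum is zero. We recall two standard facts.
\begin{itemize}
\item[(a)] {\em A shortest odd relation is a circuit.} If a proper
non-empty sublist, such as two equal terms, had sum zero, then it or
its complement would be a shorter odd relation.
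\item[(b)] {\em If $E$ has no odd relation, then some linear functional
equals $1$ throughout $E$, and so $E$ is affine.} Take a functional
that equals $1$ on a maximal independent subset of $E$. Each element
of $E$ is the sum of an odd number of vectors from that subset.
\end{itemize}
Thus, if $E$ is not affine and has no odd circuit shorter than $k$, then
it has a shortest odd relation, of some length $g\ge k$. Since
$g/2^{g-1}\le k/2^{k-1}$, the following statement implies
Theorem~\ref{main}.

\begin{theorem}\label{count}
If $E\subseteq V$ has a shortest odd relation $c_1+\cdots+c_g=0$ with
$g\ge 5$, then $2^{g-1}|E|\le g\,2^r$.
\end{theorem}

\begin{proof}
For $S\subseteq\{1,\ldots,g\}$, put $c_S=\sum_{i\in S}c_i$. For
$x\in V$, let $\cF_x$ be the family of sets $S$ of even size with
$x+c_S\in E$. If $S,T\in\cF_x$ are distinct, then
$$ (x+c_S)+(x+c_T)+\sum_{i\notin S\sd T}c_i=0 $$
is an odd relation of length $g+2-|S\sd T|$, so $|S\sd T|=2$ by the
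minimality of $g$.

Let $v_S\in\mathbb R^g$ have entries $-1$ on $S$ and $1$ elsewhere.
For distinct $S,T\in\cF_x$ we have $v_S\cdot v_T=g-4$, while
$v_S\cdot v_S=g$. Hence, for all real numbers $\lambda_S$,
$$ \Bigl\|\sum_{S\in\cF_x}\lambda_Sv_S\Bigr\|^2
 =4\sum_{S\in\cF_x}\lambda_S^2
 +(g-4)\Bigl(\sum_{S\in\cF_x}\lambda_S\Bigr)^2. $$
As $g\ge 5$, these vectors are linearly independent, so $|\cF_x|\le g$.
Each of the $2^{g-1}$ even sets lies in $\cF_x$ for exactly $|E|$
vectors $x$, and therefore
\[ 2^{g-1}|E|=\sum_{x\in V}|\cF_x|\le g\,2^r. \qedhere \]
\end{proof}

The proof of Theorem~\ref{main} is now complete.

For completeness we deduce Theorem~\ref{gsthm}. The argument is a
condensed form of the induction used in~[\ref{gs}]
and~[\ref{geelen}], whose method is due to
Beutelspacher~[\ref{beut}]. Call a set $B$ of vectors
{\em $n$-blocking} if it contains $0$ and also contains a non-zero
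vector of every $n$-dimensional subspace. Theorem~\ref{gsthm} follows
from the next statement, with $B=V-E(M)$ and $d=r-n$.

\begin{theorem}
Let $d\ge 0$ and $n\ge 2$, and let $B$ be an $n$-blocking set in a
binary vector space $V$ of dimension $d+n$. If $|B|<\frac{11}{4}2^d$,
then $B$ contains a subspace of dimension $d+1$.
\end{theorem}

\begin{proof}
We fix $d$ and use induction on $n$. When $n=2$, the set $V-B$ has more
than $\frac{5}{16}|V|$ elements and no odd relation of length $1$ or
$3$. By Theorem~\ref{count} it has no odd relation at all, so $B$
contains a hyperplane by (b).

Let $n\ge 3$ and choose $p\in V-B$. No non-zero vector of $B$ maps to
zero in $V/\langle p\rangle$, so the image of $B$ there is
$(n-1)$-blocking. By induction, the image contains a subspace of
dimension $d+1$. The preimage of this subspace has dimension $d+2$, so
it lies in a hyperplane $H$ of $V$. Then $|B\cap H|\ge 2^{d+1}$, and
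hence $|B-H|<2^d$.

Let $F$ be any $(n-1)$-dimensional subspace of $H$. There are $2^d$
cosets of $F$ outside $H$, so one of them, say $x+F$, misses $B$. The
$n$-dimensional subspace $F\cup(x+F)$ contains a non-zero vector of
$B$, which must lie in $F$. Thus $B\cap H$ is $(n-1)$-blocking in $H$,
and induction gives the required subspace.
\end{proof}

\section{Extremal examples}\label{examples}

Geelen~[\ref{geelen}] showed that Theorem~\ref{main} is tight by
repeatedly doubling a $k$-element circuit. His examples are the sets
$C+Y$ below, and the double count shows that there are no others. For
$k=5$ this is known from~[\ref{dt}] and~[\ref{gs}].

\begin{theorem}
Let $k\ge 5$ be odd, let $r\ge k-1$, and let $E$ be a set of non-zero
vectors in $V=\GF(2)^r$. The following are equivalent.
\begin{itemize}
\item[(i)] $E$ has rank $r$, is not affine, has no odd circuit shorter
than $k$, and has exactly $k2^{r-k+1}$ elements.
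\item[(ii)] $E=C+Y$, where $C$ is a $k$-element circuit and $Y$ is a
subspace complementary to the span of $C$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (ii). Then $E$ spans $V$, has $k2^{r-k+1}$ elements, and contains
the odd circuit $C$, so it is not affine. Projection along $Y$ turns an
odd relation in $E$ into one of the same length in $C$, and the latter
must use every element of $C$. This gives (i).

Now assume (i). Since $g/2^{g-1}$ is strictly decreasing for $g\ge 5$,
in the proof of Theorem~\ref{count} we have $g=k$ and $|\cF_x|=k$ for
every $x$. Let $C=\{c_1,\ldots,c_k\}$ and let $W$ be its span.
Complementary sets have equal sums, so each vector of $W$ is $c_S$ for
an even set $S$ and also $c_R$ for an odd set $R$.

Fix $x\in V$ and $S\in\cF_x$. The sets $S\sd T$ with
$T\in\cF_x-\{S\}$ are $k-1\ge 4$ pairs, any two of which meet. They
therefore form a star, and so are all the pairs that contain some
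index $i$. It follows that $E\cap(x+W)=C+y$, where $y=x+c_S+c_i$.
Choosing one such $y$ in each coset of $W$ gives a set $Y$ with
$E=C+Y$.

It remains to show that $Y$ is closed under addition. Given
$y_1,y_2\in Y$, take $y_3\in Y$ with $y_1+y_2+y_3\in W$, and write
$y_1+y_2+y_3=c_R$ with $|R|$ odd. Express $c_R$ as a sum of
$m=\max(3,|R|)$ elements of $C$, using one element three times if
$|R|=1$. Adding $y_1$, $y_2$ and $y_3$ to three different terms gives
an odd relation of length $m$ in $E$. Hence $m\ge k\ge 5$, so
$R=\{1,\ldots,k\}$. Thus $c_R=0$ and $y_1+y_2=y_3\in Y$.
\end{proof}

\section*{References}

\newcounter{refs}

\begin{list}{[\arabic{refs}]}%
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{aes}
B. Andr\'asfai, P. Erd\H os, V.T. S\'os,
On the connection between chromatic number, maximal clique
and minimal degree of a graph,
Discrete Math. 8 (1974) 205--218.

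\item\label{bnt}
L. Beaudou, R. Naserasr, C. Tardif,
Homomorphisms of binary Cayley graphs,
arXiv:1502.00776.

\item\label{beut}
A. Beutelspacher,
Blocking sets and partial spreads in finite projective spaces,
Geom. Dedicata 9 (1980) 425--449.

\item\label{bose}
R.C. Bose,
A note on Fisher's inequality for balanced incomplete block designs,
Ann. Math. Statist. 20 (1949) 619--620.

\item\label{cgn}
R. Campbell, J. Geelen, P. Nelson,
On the structure of dense triangle-free binary matroids,
arXiv:1504.00040.

\item\label{dt}
A.A. Davydov, L.M. Tombak,
Quasiperfect linear binary codes with distance 4 and complete caps in
projective geometry,
Problems Inform. Transmission 25 (1989) 265--275.

\item\label{ez}
C. Even-Zohar,
On sums of generating sets in $\mathbb Z_2^n$,
arXiv:1108.4902.

\item\label{geelen}
J. Geelen,
A geometric version of the Andr\'asfai-Erd\H os-S\'os Theorem,
Adv. Appl. Math. 59 (2014) 1--7; arXiv:1401.5769.

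\item\label{gs}
P. Govaerts, L. Storme,
The classification of the smallest nontrivial blocking sets in $\PG(n,2)$,
J. Combin. Theory Ser. A 113 (2006) 1543--1548.

\item\label{hkp}
H. Huang, O. Klurman, C. Pohoata,
On subsets of the hypercube with prescribed Hamming distances,
arXiv:1812.05989.

\item\label{kleitman}
D.J. Kleitman,
On a combinatorial conjecture of Erd\H os,
J. Combin. Theory 1 (1966) 209--214.

\item\label{lev}
V.F. Lev,
Generating binary spaces,
J. Combin. Theory Ser. A 102 (2003) 94--109.

\end{list}

\end{document}
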